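\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\CC}{\mathbb C}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\LL}{\mathbb L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\oM}{\overline{\mathcal M}}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fU}{\mathfrak U}
\newcommand{\fH}{\mathfrak H}
\newcommand{\sU}{\mathscr U}
\newcommand{\bC}{\mathbf C}
\newcommand{\Spin}{\overline{\mathscr M}^{1/r}_{g,\gamma}}
\newcommand{\olog}{\omega^{\log}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\vir}{\mathrm{vir}}
\DeclareMathOperator{\Spec}{Spec}
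\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Vb}{Vb}
\newcommand{\step}[2]{\smallskip\noindent{\bf Step #1: #2.}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The reduced $r$-spin cycle]{The reduced virtual cycle of logarithmic $r$-spin fields: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Janda, Ruan and Sauvaget showed that Witten's $r$-spin class is the virtual cycle of a reduced perfect obstruction theory on a proper stack of spin curves with log fields. We give a short proof of their theorem, including the construction and the properness of the stack. In homogeneous coordinates, a log field is a piecewise linear function together with a section of a line bundle. The superpotential is then a polynomial map, and the reduced cycle is obtained by placing the unchanged normal cone in a modified vector bundle. The proof uses no expansion of the target, no resolution of singularities and no derived geometry.
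\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Witten's class and its cosection}

Witten's class is a cycle on the stack $\Spin$ of stable $r$-spin curves $(\cC,\cL)$ of genus $g$ with monodromy $\gamma$ at the markings. When the markings are narrow, Chang--Li--Li \cite{CLL} obtain it from the stack
\[
\sU^\circ=\{(\cC,\cL,x)\mid (\cC,\cL)\in\Spin,\ x\in H^0(\cL)\}.
\]
The obstructions to deforming $x$ lie in $H^1(\cL)$. The derivative of the superpotential $x^r$ defines a cosection
\[
\sigma\colon H^1(\cL)\to H^1(\omega_\cC)=\CC,\qquad \dot x\mapsto rx^{r-1}\dot x,
\]
which is surjective wherever $x\ne0$. Witten's class is the Kiem--Li \cite{KL} localized cycle $[\sU^\circ]^\vir_\sigma\in A_*(\Spin)$.

\subsection{The logarithmic compactification}

For torus localization one wants to present this class as an ordinary virtual cycle on a proper stack. Chen, Janda, Ruan and Sauvaget \cite{CJRS} achieve this by replacing $x$ with a logarithmic section of $\PP(\cL\oplus\cO)$. Let $\sU$ be their stack $\sU^{1/r}_\beta$ of stable log fields with uniform maximal degeneracy, recalled in Definition~\ref{def:field}. It contains $\sU^\circ$ as the complement of a closed substack $\Delta_{\max}$. Let $i\colon\Spin\to\sU$ be the zero section. We prove their main result \cite[Theorem~1.6]{CJRS}, together with the properness of $\sU$.

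\begin{theorem}\label{thm:main}
Suppose that every marking is narrow and has contact order zero.
\begin{enumerate}
\item $\sU$ is represented by a proper log Deligne--Mumford stack.
\item $\sU$ has a two-term perfect obstruction theory $\EE^\red$, relative to an equidimensional stack $\fU$, and a cosection $\sigma^\red\colon H^1(\EE^\red)\to\cO_\sU$. Over $\sU^\circ$ these are the obstruction theory and the cosection of \cite{CLL}. The cosection $\sigma^\red$ is surjective along $\Delta_{\max}$.
\item The virtual cycle of $\EE^\red$ satisfies $[\sU]^\red=i_*[\sU^\circ]^\vir_\sigma$.
\end{enumerate}
\end{theorem}

\subsection{The linear approach}

The proof rests on three observations.

\subsubsection{Homogeneous coordinates}
A log field has the form $[x:s_\varphi]$. Here $\varphi$ is a piecewise linear function on the curve, $s_\varphi$ is the tautological section of $\cO(\varphi)$, and $x$ is an ordinary section of $\cL(\varphi)$. So $\sU$ is open in a space of sections of a line bundle, over a base $\fU$ with explicit toric charts. If $e$ is the maximum of $\varphi$, the superpotential extends over the boundary as the polynomial map $x\mapsto(s_{e-\varphi}\,x)^r$.

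\subsubsection{One cone in two bundles}
Resolve $R\pi_*\cL(\varphi)$ by vector bundles $A\to B$, and let $\bC\subset B$ be the Behrend--Fantechi cone. The superpotential gives a map $\sigma\colon B\to\cO(re)$ that kills $\bC$. We set
\[
B^\red=\{(b,c)\in B\oplus\cO\mid \sigma(b)=s_e^r\,c\},\qquad \sigma^\red(b,c)=c.
\]
The cone of the reduced theory is $\bC\times0$, which visibly lies in the kernel of $\sigma^\red$. Part (3) then follows from the definition of the localized Gysin map of a vector bundle. The singularities of $\fU$ play no role.

\subsubsection{Limits as canonical models}
The $r$-th power of a field is a meromorphic differential on the coarse curve. Its stable limit is a model with the fewest components on which its zeros and poles are disjoint. This model is unique because it is the $\Proj$ of a ring that does not depend on the model. We take the limit over a base whose log structure is, in the limit, totally ordered, so the existence of a maximal degeneracy is automatic.

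\subsection{History of the reduced virtual cycle}

The first algebraic construction of Witten's class, by Polishchuk--Vaintrob \cite{PV}, already used a two-term resolution of $R\pi_*\cL$. The stack $\sU$, the twisted superpotential and the reduced complex are due to \cite{CJRS}. The proof there constructs $\sU$ from minimal monoids and uses log blow-ups in the valuative criterion. It factors the obstruction theory through a partial expansion and a contraction of the target. It compares the two cycles after resolving the singularities of $\fU$ and passing to an absolute theory. None of these steps is needed below, and we use no result of \cite{CJRS}.

Chen--Janda--Ruan \cite{CJR} extend the theorem to hybrid models, building on \cite{CJRS}. Janda--Li \cite{JL} recently interpreted the reduction as a fiber product of derived stacks, of which $B^\red$ is the linear counterpart. They apply it to a projective completion, and not to the stack of log fields. Oh \cite{Oh} also studies a twisted cosection on a projective completion, by means of a cone in a vector bundle, without constructing a reduced obstruction theory on it. For cosection localization over general bases, see Kiem--Park \cite{KP}.

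Several ideas below are borrowed. Working relative to maps to $[\mathbb A^1/\mathbb G_m]$ is the method of Abramovich--Wise \cite{AW}. Our charts, and the use of the maximal extension of a log structure, follow Marcus--Wise \cite{MW}; see also Molcho--Wise \cite{MoW}. Marking the zeros of a field in order to find its limit is taken from \cite{CJRS}, as is the reason for surjectivity in Lemma~\ref{lem:surj}. The Hodge bundle argument of Lemma~\ref{lem:kill} comes from \cite{CL,CLL}. The uniqueness argument in Lemma~\ref{lem:diff} adapts the usual one for log canonical models.

\subsection{Plan}

Section~\ref{sec:moduli} constructs $\sU$ and Section~\ref{sec:val} shows that it is proper and Deligne--Mumford. Section~\ref{sec:red} proves parts (2) and (3) of Theorem~\ref{thm:main}. It can be read directly after Section~\ref{sec:moduli}.

We work over $\CC$. Log structures are fine and saturated, and Chow groups have rational coefficients. We write $\Vb(G)$ for the total space of a vector bundle $G$. The number $n$ of markings satisfies $2g-2+n>0$, since otherwise there are no stable objects.

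\section{Moduli of log fields}\label{sec:moduli}

\subsection{Spin curves}

Let $\pi\colon\cC\to S$ be a balanced twisted prestable curve with marking divisor $\Sigma$ and dualizing sheaf $\omega$. The bundle $\olog=\omega(\Sigma)$ is pulled back from the coarse curve. An \emph{$r$-spin structure} is a line bundle $\cL$ on which all isotropy groups act faithfully, with an isomorphism $\cL^r\cong\olog$. The orders of the isotropy groups then divide $r$. A marking is \emph{narrow} if its isotropy group is nontrivial.

Let $\fM$ be the stack of prestable $r$-spin curves of genus $g$ and monodromy $\gamma$. We use two standard facts \cite{AV,AJ,Ol07}.
\begin{enumerate}
\item[(M1)] $\fM$ is a smooth algebraic stack of dimension $3g-3+n$, in which the singular curves form a normal crossings divisor. With the associated log structure, $\fM$ represents log twisted curves with an $r$-spin structure.
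\item[(M2)] The morphism $\fM\to\fM_{g,n}$ to the stack of prestable curves, given by the coarse curve, is proper with finite diagonal.
\end{enumerate}
The spin curves of \cite{AJ} are stable. The prestable case reduces to theirs smooth-locally: add markings $p_j$ with isotropy $\mu_r$, and replace $\cL$ by $\cL(\sum p_j)$.

\subsection{Piecewise linear functions}

For a sharp, fine and saturated monoid $Q$, the log stack
\[
\cA_Q=[\Spec\CC[Q]/\Spec\CC[Q^{gp}]]
\]
represents the functor $X\mapsto\mathrm{Hom}(Q,\Gamma(X,\oM_X))$ \cite[Proposition~5.17]{Ol03}. In particular a section $\varphi$ of $\oM_X$ is a log map to $\cA=\cA_\NN$. It determines a line bundle $\cO(\varphi)$ with a section $s_\varphi$, which vanishes exactly at the points where $\varphi\neq0$. Sums of sections correspond to tensor products.

Consider a log twisted curve $\cC$ over a geometric log point with characteristic monoid $Q$. The stalk of $\oM_\cC$ is $Q$ at a general point and $Q\oplus\NN$ at a marking. At a node $q$ with smoothing parameter $\ell_q\in Q\setminus0$ it is
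\begin{equation}\label{eq:stalk}
\{(a,b)\in Q^2\mid b-a\in\ZZ\ell_q\}.
\end{equation}
The $\NN$-component of a section at a marking is its \emph{contact order}. We call a section $\varphi$ of $\oM_\cC$ with all contact orders zero a \emph{PL function}, and use the same term in families. Over a log point, $\varphi$ amounts to values $\varphi_v\in Q$ at the vertices of the dual graph such that
\begin{equation}\label{eq:slope}
\varphi_{v'}-\varphi_v=c_q\ell_q,\qquad c_q\in\ZZ,
\end{equation}
for each edge $q$ oriented from $v$ to $v'$. The $\varphi_v$ are the \emph{degeneracies} and the $c_q$ are the \emph{slopes}. If $r_q$ is the order of the isotropy group at $q$, then
\begin{equation}\label{eq:degree}
\deg\cO(\varphi)|_{\cC_v}=\sum_{q\text{ leaving }v}c_q/r_q .
\end{equation}
In particular, $\cO(\varphi)$ has total degree zero.

\subsection{Log fields in homogeneous coordinates}

For a log spin curve $(\cC/S,\cL)$, let $\cP=\PP(\cL\oplus\cO)$ be the projective completion of $\cL$. Give it the log structure of its infinity section.

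\begin{definition}[\cite{CJRS}]\label{def:field}
A \emph{log field} is a log map $f\colon\cC\to\cP$ whose underlying map is a section. Its contact orders and degeneracies are those of the composite $\varphi\colon\cC\to\cP\to\cA$. The category $\sU$, fibered over log schemes, consists of the triples $(\cC/S,\cL,f)$ with all contact orders zero that satisfy two conditions on each geometric fiber:
\begin{enumerate}
\item \emph{uniform maximal degeneracy}: there is a vertex $v_0$ such that $\varphi_{v_0}-\varphi_v\in Q$ for all $v$;
\item \emph{stability}: $\olog\otimes f^*\cO(0_\cP)^k$ has positive degree on every component for $k\gg0$.
\end{enumerate}
\end{definition}

Put $\cF=\cL\otimes\cO(\varphi)$. Let $\fU$ be the category of log spin curves with a PL function $\varphi$ satisfying (1) and (2), with $\cF$ in place of $f^*\cO(0_\cP)$.

\begin{lemma}\label{lem:coord}
An object of $\sU$ is the same as an object of $\fU$ together with a section $x\in H^0(\cC,\cF)$ that has no common zero with $s_\varphi$.
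\end{lemma}

\begin{proof}
An ordinary section $[x:u]$ of $\PP(\cL\oplus\cO)$ is a line bundle $N$ with sections $x$ of $\cL\otimes N$ and $u$ of $N$ without common zeros. The zero and infinity divisors pull back to $(\cL\otimes N,x)$ and $(N,u)$. Since $\cP\to\cA$ is strict, lifting this section to a log map amounts to giving $\varphi$ and an isomorphism $(N,u)\cong(\cO(\varphi),s_\varphi)$.
\end{proof}

\subsection{Algebraicity and boundedness}

\begin{proposition}\label{prop:base}
The category $\fU$ is represented by a log algebraic stack of finite type and of pure dimension $3g-3+n$. Its diagonal is separated and of finite type, and its stabilizers are affine. The maximal degeneracies form a section $e\in\Gamma(\fU,\oM_\fU)$, and $\psi=e-\varphi$ is a PL function on the universal curve.
\end{proposition}

\begin{proof}
\step{1}{Charts}
We first ignore stability. A geometric point of $\fM$ with dual graph $G$ and edge set $E$ has a smooth affine neighborhood $V$ with the following data. The smoothing parameters $\ell_q$ define a strict smooth map $V\to\cA^E$. For each vertex $v$ there is a section through the smooth unmarked locus of the component $v$. The dual graph of any fiber is obtained from $G$ by contracting the edges with $\ell_q=0$.

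Let $S$ be a log scheme over $V$. Evaluation along the chosen sections identifies PL functions on $\cC_S$ with tuples $\varphi_v\in\Gamma(S,\oM_S)$ that satisfy \eqref{eq:slope} locally on $S$ for some integers $c_q$. Indeed, both are \'etale sheaves on $S$, and proper base change reduces the claim to geometric fibers.

Fix integers $c=(c_q)$ and a vertex $v_0$. Consider the conditions that \eqref{eq:slope} holds with these $c_q$, and that $\varphi_{v_0}-\varphi_v\in\oM_S$ for all $v$. They are open on $S$, because an equality or membership in a stalk holds in a neighborhood. As $(c,v_0)$ varies, these open subfunctors cover the functor of PL functions with uniform maximal degeneracy. Each is represented by
\begin{equation}\label{eq:chart}
V\times_{\cA^E}\cA_{Q(c,v_0)},
\end{equation}
where $Q(c,v_0)$ is the universal sharp, fine and saturated monoid with elements $\ell_q,\varphi_v,\psi_v$ subject to \eqref{eq:slope} and $\varphi_v+\psi_v=\varphi_{v_0}$.

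By their universal properties the charts glue, over $V$ and then over $\fM$, to a log algebraic stack. A maximum is unique, so the sections $\varphi_{v_0}$ glue to $e$, and the $\psi_v$ define $\psi$. The chart \eqref{eq:chart} is smooth of relative dimension $\dim V$ over an irreducible stack of dimension zero. This gives the dimension. The charts have affine diagonal, so the diagonal relative to $\fM$ is quasi-affine. The stack $\fM_{g,n}$ has affine stabilizers and a separated diagonal of finite type. By (M2), our stack inherits these properties.

\step{2}{Stability}
Put $d_v=\deg\cF|_{\cC_v}\in\frac1r\ZZ$ and $w_v=\deg\olog|_{\cC_v}\ge-1$. Stability says that every pair $(d_v,w_v)$ is lexicographically positive. These pairs add when an edge is contracted, so stability is an open condition.

For a stable object we have $d_v\ge0$ and $\sum d_v=(2g-2+n)/r$. Hence at most $2g-2+n$ vertices have $w_v\le0$. Since $\sum w_v=2g-2+n$, only finitely many dual graphs occur. By (M2), finitely many $V$ suffice.

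It remains to bound the slopes at a geometric point with monoid $Q$. Choose $\lambda\colon Q\to\NN$ with $\lambda^{-1}(0)=0$, and let $q$ be an edge leaving $v$ with $c_q>0$. Sum \eqref{eq:degree} over the vertices $u$ with $\lambda(\varphi_u)\le\lambda(\varphi_v)$. The edges within this set cancel. The edges leaving it have positive slope, and $q$ is one of them. Therefore $c_q/r\le\sum_u|d_u-w_u/r|$, which is bounded. So finitely many charts \eqref{eq:chart} cover $\fU$.
\end{proof}

\begin{corollary}\label{cor:res}
On $\fU$ we have $R\pi_*\cF\cong[A\xrightarrow{d}B]$, with vector bundles in degrees $0$ and $1$. The category $\sU$ is represented by an open substack of $\ker(d)\subset\Vb(A)$, with the log structure pulled back from $\fU$.
\end{corollary}

\begin{proof}
We use the standard resolution of \cite{Be}. The push-forward $F$ of $\cF$ to the coarse curve is flat over $\fU$ and commutes with base change. The bundle $H=\olog\otimes\cF^{2r}$ descends to the coarse curve. It is relatively ample there, because $w_v+2rd_v>0$. For $m\gg0$ we get an exact sequence
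\[
0\to F''\to F'=\pi^*\pi_*(F\otimes H^m)\otimes H^{-m}\to F\to0 .
\]
The sheaves $F'$ and $F''$ are flat over $\fU$ and have no sections on fibers. So $A=R^1\pi_*F''$ and $B=R^1\pi_*F'$ are vector bundles, and $A\to B$ computes $R\pi_*\cF$ after any base change. Thus $\ker(d)$ represents the sections of $\cF$. The condition in Lemma~\ref{lem:coord} is open.
\end{proof}

We write
\[
T=\cO(e),\qquad t=s_e,\qquad \Delta_{\max}=\{t=0\}\subset\sU .
\]
Where $t\neq0$ we have $\varphi=\psi=0$ and $\cF=\cL$, and stability is the usual stability of the curve. This open part of $\fU$ is therefore $\Spin$, and $\sU\setminus\Delta_{\max}=\sU^\circ$.

\section{The valuative criterion}\label{sec:val}

Let $R\supset\CC$ be a complete discrete valuation ring with algebraically closed residue field, uniformizer $\varpi$ and fraction field $K$. We pass to finite extensions of $K$ freely. A \emph{model} of a pointed prestable curve over $K$ is a pointed prestable curve over $R$ extending it.

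\subsection{Limits of differentials}

On an untwisted prestable curve, call a section $\theta$ of $\PP(\olog\oplus\cO)$ \emph{stable} if $\olog\otimes\theta^*\cO(0)^k$ is ample for $k\gg0$. Here $0$ denotes the zero section.

\begin{lemma}\label{lem:diff}
Let $\theta$ be a stable section on a pointed prestable curve $C_K$. Suppose that on each component, $\theta$ is either identically $\infty$ or finite away from the nodes and markings. Then there is a unique model on which $\theta$ extends to a stable section.
\end{lemma}

\begin{proof}
A model of $C_K$ is the same as a collection of models of the pointed components of its normalization. Extensions of $\theta$ to these models agree along the glued sections, because they agree over $K$. So we may assume that $C_K$ is smooth. If $\theta$ is identically $0$ or $\infty$, the lemma is the stable reduction theorem for pointed curves.

Otherwise $\theta$ is a nonzero rational section of $\olog$, with poles only in $\Sigma$. Every model is a normal surface. Thus $\theta$ extends to a model exactly when its divisors of zeros $D_0$ and of poles $D_\infty$ on that model are disjoint. In that case both are Cartier, and $\theta^*\cO(0)=\cO(D_0)$.

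\step{1}{Separate the zeros from the poles}
Let $\Lambda$ be the set of zeros of $\theta$ in $C_K\setminus\Sigma$. Choose a model with markings $\Sigma\cup\Lambda$, and let $D$ be the divisor of $\theta$ as a section of $\omega(\Sigma+\Lambda)$. It is supported on the closed fiber and the markings. So its positive and negative parts can meet only at a node $zw=\varpi^a$ or at a marking $z=0$ of the closed fiber. At such a point $D$ has an equation $z^j\varpi^m$. The two parts meet there exactly when $b\mapsto jb+m$ changes sign on $[0,a]$, respectively on $[0,\infty)$.

Suppose it does. After a ramified base change its root $b$ is an integer. Blowing up $(z,\varpi^b)$ inserts a rational component with two special points and cuts the interval at $b$. The sheaf $\omega(\Sigma+\Lambda)$ of the new model is the pullback of the old one. After doing this at each such point, the two parts of $D$ are disjoint. The positive part contains $\Lambda$, so the two parts of $D-\Lambda=D_0-D_\infty$ are disjoint as well. Forgetting $\Lambda$, we obtain a model on which $\theta$ extends.

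\step{2}{Stabilize}
Among the models on which $\theta$ extends, take one whose closed fiber has the fewest components. Suppose that a component $Z$ violates stability, so that in particular $D_0\cdot Z\le0$. There are two cases.
\begin{itemize}
\item If $Z\not\subset D_0$, then $Z$ misses $D_0$, and instability gives $\olog\cdot Z\le0$.
\item If $Z\subset D_0$, then $Z$ misses $D_\infty$, and $\olog\cdot Z=D_0\cdot Z\le0$.
\end{itemize}
Since the generic fiber is stable, $Z$ is not the whole closed fiber. So $Z$ is a smooth rational curve with at most two special points, and contracting it gives another model. In either case the image point of $Z$ lies on at most one of the two divisors. Hence $\theta$ extends to the smaller model, a contradiction.

\step{3}{Uniqueness}
Let $C_1$ and $C_2$ be two models on which $\theta$ is stable. Inside the sheaf of rational differentials, we have
\[
\theta^*\cO(0)\cong\olog_{C_j}(D_\infty)=\olog_{C_j}+\cO_{C_j}\theta .
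\]
Fix $k$ such that $H_j=\olog_{C_j}\otimes(\olog_{C_j}+\cO_{C_j}\theta)^k$ is ample for $j=1,2$. These two sheaves of rational pluridifferentials agree over $K$.

Let $\xi$ be a generic point of the closed fiber of $C_2$. Its valuation ring dominates a point $y$ of $C_1$. \'Etale locally at $y$, the sheaf $\olog_{C_1}$ is generated by $dz$ or $dz/z$ for a regular function $z$. At $\xi$, the function $z$ is a unit times a nonnegative power of $\varpi$, so both relative differentials are regular there. Hence $H_{1,y}\subset H_{2,\xi}$. As $C_2$ is normal, it follows that $H^0(H_1^m)\subset H^0(H_2^m)$ for all $m\ge0$. By symmetry equality holds, and so
\[
C_1=\Proj\bigoplus_m H^0(H_1^m)=\Proj\bigoplus_m H^0(H_2^m)=C_2 .\qedhere
\]
\end{proof}

\subsection{Limits of log structures}

Let $\eta$ be $\Spec K$ with the log structure $\alpha\colon K^*\epsilon^\NN\to K$, where $\alpha(\epsilon)=0$. Let $S_N$ be $\Spec R$ with the log structure freely generated by $\varpi$ and $\epsilon\varpi^{-N}$. Its generic point is $\eta$. As $N$ grows, the monoids $\Gamma(\cM_{S_N})$ increase to
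\[
\{m\in K^*\epsilon^\NN\mid\alpha(m)\in R\}.
\]
The characteristic monoids increase to the nonnegative part of $\ZZ^2$ in the lexicographic order.

\begin{lemma}\label{lem:log}
Let $X_N$ be either $S_N$ or the pullback to $S_N$ of a log twisted curve over some $S_{N_0}$. Let $X_\eta\to Y$ be a map to a log algebraic stack, and fix an extension of its underlying map over $R$. For $N\gg0$, these data come from a unique log map $X_N\to Y$.
\end{lemma}

\begin{proof}
The underlying stack $X$ and the sheaf $\cM^{gp}$ of $X_N$ do not depend on $N$. Let $y$ be a closed point of $X$ with strictly henselian local ring $O$, and put $U=\Spec O[1/\varpi]$. We claim:
\begin{enumerate}
\item[(a)] the restriction $\cM_y^{gp}\to\Gamma(U,\cM^{gp})$ is bijective;
\item[(b)] each $m\in\Gamma(U,\cM)$ with $\alpha(m)\in O$ lies in $\cM_{X_N,y}$ for $N\gg0$.
\end{enumerate}
Apply these claims to the finitely many generators of a chart for the pullback of $\cM_Y$. This gives a unique log map near $y$. The local maps glue by uniqueness, and one $N$ suffices because $X$ is quasi-compact.

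For (a), note that $\cM_y^{gp}/O^*$ is freely generated by $\varpi$ and $\epsilon$, together with a coordinate $z$ if $y$ is a node or a marking. The group $\Gamma(U,\oM^{gp})$ is freely generated by $\epsilon$, together with $z$ if $y$ is a marking or a node that persists over $K$. So it suffices to see that $O[1/\varpi]^*/O^*$ is freely generated by $\varpi$, together with $z$ if $y$ is a node that is smoothed over $K$. Away from the nodes this holds because $\varpi$ is prime. At a node $zw=\varpi^a$ it holds because a branch has order $a$ in the local class group. At a node $zw=0$, a unit has an order in $\varpi$ on each branch. The two orders agree, as one sees by restricting to $z=w=0$.

For (b), write $m$ as a unit times $\epsilon^j\varpi^k$ at the generic point of a branch of the closed fiber through $y$. Then $j\ge0$, because $m$ lies in $\cM$ over $K$. If $j=0$ then $k\ge0$, because $\alpha(m)\in O$. So the value of $m$ on each branch lies in $\oM_{S_N}$ for $N\gg0$. At a marking, the exponent of $z$ is nonnegative because this is so over $K$. By the description of the stalks of $\oM$, in particular \eqref{eq:stalk}, this proves (b).
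\end{proof}

\subsection{Proof of Theorem \ref{thm:main}(1)}

Take a $K$-point of the underlying stack of $\sU$. We may assume that the pulled back log structure is $K^*\oplus Q$. A homomorphism $\lambda\colon Q\to\NN$ with $\lambda^{-1}(0)=0$ lifts the point to an object $(\cC_\eta,\cL_\eta,f_\eta)$ over $\eta$.

Compose $f_\eta$ with the $r$-th power map $\PP(\cL\oplus\cO)\to\PP(\olog\oplus\cO)$. The result descends to a stable section $\theta$ on the coarse curve. On a component with $\varphi_v\ne0$ it is identically $\infty$. On any other component $s_\varphi$ vanishes only at nodes. So Lemma~\ref{lem:diff} gives a unique stable limit of $\theta$.

By (M2), the spin curve extends uniquely to a spin curve $(\cC,\cL)$ with this coarse model. The power map is finite, so the section underlying $f_\eta$ extends uniquely over the normalization of $\cC$. It descends to $\cC$, since its two values along a persistent node agree over $K$.

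Now apply Lemma~\ref{lem:log} twice. With $Y=\fM$ it makes $\cC$ a log curve over $S_N$, and with $Y=\cP$ it extends $f_\eta$ to a log field. The contact orders are constant in families, so they remain zero. The finitely many degeneracies of the closed fiber are totally ordered for $N\gg0$, so they have a maximum. We obtain a map $S_N\to\sU$ extending the given $K$-point.

Conversely, Lemma~\ref{lem:log} with $Y=\sU$ shows that any extension of the $K$-point over $R$ comes from an extension of $(\cC_\eta,\cL_\eta,f_\eta)$ over some $S_N$. Each step above was unique. Hence any two extensions are isomorphic, compatibly with their identification over $K$.

By Proposition~\ref{prop:base} and Corollary~\ref{cor:res}, the stack $\sU$ is of finite type, with affine stabilizers and a separated diagonal of finite type. The uniqueness just proved shows that the diagonal is proper. The stabilizers are therefore finite, and $\sU$ is a separated Deligne--Mumford stack because the characteristic is zero. The existence of limits shows that it is proper. \qed

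\section{The cosection and the reduced virtual cycle}\label{sec:red}

\subsection{The canonical obstruction theory}

Let $\cG$ be a vector bundle on the universal curve $\cC_\fU$. Let $X$ be a stack over $\fU$, and let $y$ be a section of $\cG$ on $\cC_X$. Differentiating $y\colon\cC_X\to\Vb(\cG)$ relative to $\cC_\fU$ gives a map $\cG^\vee\to\pi^*\LL_{X/\fU}$. By the projection formula, this is the same as a map
\[
\Phi_y\colon(R\pi_*\cG)^\vee\to\LL_{X/\fU}.
\]
By functoriality of the cotangent complex, $\Phi_y$ is compatible with pullback in $X$. For the same reason, every morphism $W\colon\Vb(\cG)\to\Vb(\cG')$ over $\cC_\fU$, linear or not, satisfies the chain rule
\begin{equation}\label{eq:chain}
\Phi_{W(y)}=\Phi_y\circ(R\pi_*\,dW_y)^\vee .
\end{equation}
If $X$ is open in the stack of all sections of $\cG$ and $y$ is the universal section, then $\Phi_y$ is a relative perfect obstruction theory \cite[Proposition~2.5]{CL}; see \cite{CJW} for twisted curves.

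By Lemma~\ref{lem:coord} this applies to $\sU$. We obtain the \emph{canonical obstruction theory}
\[
\Phi=\Phi_x\colon\EE^\vee\to\LL_{\sU/\fU},\qquad \EE=R\pi_*\cF=[A\xrightarrow{d}B],
\]
where $A$ and $B$ are now pulled back to $\sU$. It embeds the relative intrinsic normal cone in $[B/A]$ \cite[Section~7]{BF}. Let $\bC\subset B$ be the preimage of this cone. It is equidimensional because $\fU$ is.

\subsection{The twisted cosection}

Near a marking, $\varphi$ is pulled back from the base. So the isotropy group acts on $\cF$ as it does on $\cL$, and this action is nontrivial because the marking is narrow. Hence $R\pi_*(\cF|_\Sigma)=0$ and $\EE=R\pi_*\cF(-\Sigma)$. We may therefore regard $x$ as a section of $\cF(-\Sigma)$. By \eqref{eq:chain} for the inclusion $\cF(-\Sigma)\to\cF$, this does not change $\Phi$.

Since $\varphi+\psi=e$, multiplication by $s_\psi$ maps $\cF$ to $\cL\otimes T$. Using the inclusion $\olog(-r\Sigma)\subset\omega$, define the \emph{twisted superpotential}
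\[
W\colon\Vb(\cF(-\Sigma))\to\Vb(\omega\otimes T^r),\qquad y\mapsto(s_\psi y)^r .
\]
Its derivative along $x$ is multiplication by
\[
dW_x=r\,s_\psi^r\,x^{r-1}\in H^0(\cF^\vee\otimes\olog\otimes T^r).
\]
Pushing forward and applying the trace, we get
\[
\sigma\colon\EE\xrightarrow{R\pi_*dW_x}R\pi_*\omega\otimes T^r\xrightarrow{\ \mathrm{tr}\ }T^r[-1].
\]
Equivalently, $\sigma$ is a homomorphism $B\to T^r$ with $\sigma d=0$. Over $\sU^\circ$ we have $s_\psi=t=1$. There $\Phi$ and $\sigma$ are, by their formulas, the obstruction theory and the cosection of \cite[Section~3]{CLL}.

\begin{lemma}\label{lem:surj}
The map $\sigma\colon B\to T^r$ is surjective along $\Delta_{\max}$. Its degeneracy locus is the zero section $\Spin$ if $r\ge2$, and is empty if $r=1$.
\end{lemma}

\begin{proof}
By Serre duality, $\sigma$ vanishes at a geometric point exactly when $s_\psi^rx^{r-1}$ is zero on the whole fiber. Off $\Delta_{\max}$ this says that $x^{r-1}=0$. At a point of $\Delta_{\max}$, choose a component with $\varphi_v=e\neq0$. On it $s_\varphi$ vanishes identically, so $x$ vanishes nowhere. Also $\psi_v=0$, so $s_\psi$ is generically nonzero on it. Thus $s_\psi^rx^{r-1}\ne0$.
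\end{proof}

\begin{lemma}\label{lem:kill}
The composite $\Phi\circ\sigma^\vee\colon T^{-r}[1]\to\LL_{\sU/\fU}$ is zero.
\end{lemma}

\begin{proof}
By \eqref{eq:chain}, the composite equals $\Phi_{W(x)}\circ\mathrm{tr}^\vee$. The stack $\fH$ of sections of $\omega\otimes T^r$ is a vector bundle over $\fU$, namely the Hodge bundle twisted by $T^r$. The section $W(x)$ is pulled back from $\fH$. So $\Phi_{W(x)}$ factors through the pullback of $\LL_{\fH/\fU}$, which is a vector bundle in degree zero. Every map from $T^{-r}[1]$ to a sheaf in degree zero vanishes.
\end{proof}

\subsection{The reduced obstruction theory}

By Lemma~\ref{lem:surj}, the maps $\sigma$ and $t^r$ have no common zero. We can therefore define a vector bundle $B^\red$ on $\sU$ by the exact sequence
\begin{equation}\label{eq:Bred}
0\to B^\red\to B\oplus\cO\xrightarrow{(\sigma,\,-t^r)}T^r\to0 .
\end{equation}
Set
\[
\EE^\red=[A\xrightarrow{(d,0)}B^\red],\qquad \sigma^\red\colon B^\red\to\cO,\quad (b,c)\mapsto c .
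\]
The map $\sigma^\red$ kills the image of $A$, so it is a cosection of $H^1(\EE^\red)$. The next proposition contains Theorem~\ref{thm:main}(2).

\begin{proposition}\label{prop:red}
The map $\Phi$ factors through a perfect obstruction theory $\Phi^\red\colon(\EE^\red)^\vee\to\LL_{\sU/\fU}$ with the following properties.
\begin{enumerate}
\item Its cone in $B^\red$ is $\bC\times0$.
\item Over $\sU^\circ$, the projection $B^\red\to B$ is an isomorphism that identifies $(\Phi^\red,\sigma^\red)$ with $(\Phi,\sigma)$.
\item The cosection $\sigma^\red$ is surjective along $\Delta_{\max}$.
\end{enumerate}
\end{proposition}

\begin{proof}
The dual of \eqref{eq:Bred} gives a distinguished triangle
\[
T^{-r}[1]\to\EE^\vee\oplus\cO[1]\to(\EE^\red)^\vee\xrightarrow{[1]} .
\]
By Lemma~\ref{lem:kill}, the map $(\Phi,0)\colon\EE^\vee\oplus\cO[1]\to\LL_{\sU/\fU}$ vanishes on the first term. So it factors through a map $\Phi^\red$ on the third term. The second arrow of the triangle is an isomorphism on $H^0$. Hence $\Phi^\red$, like $\Phi$, is bijective on $H^0$ and surjective on $H^{-1}$. It is thus a perfect obstruction theory.

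Compose the resulting embedding of the intrinsic normal cone with the closed immersion $[B^\red/A]\subset[B/A]\times\mathbb A^1$. By construction the composite is induced by $(\Phi,0)$. This proves (1). Over $\sU^\circ$ the bundle $B^\red$ is the graph of $\sigma$, which proves (2). At a point where $t=0$, the vector $(0,1)$ lies in $B^\red$, which proves (3).
\end{proof}

The reduced virtual cycle is therefore
\begin{equation}\label{eq:redclass}
[\sU]^\red=0^!_{B^\red}[\bC\times0].
\end{equation}
In particular, it does not depend on the choice of the factorization $\Phi^\red$.

\begin{remark}
By \eqref{eq:Bred}, the complex $\EE^\red$ is quasi-isomorphic to $[A\to B\oplus\cO\to T^r]$. This is the cocone of the map $\EE\to[\cO\xrightarrow{t^r}T^r]$ induced by $\sigma$. So $\EE^\red$ is the reduced complex of \cite{CJRS}, where $T$ is written $\mathbf L_{\max}^\vee$.
\end{remark}

\subsection{Proof of Theorem \ref{thm:main}(3)}

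We first recall how the localized cycle is defined \cite[Proposition~1.3 and Section~2]{KL}. Let $G$ be a vector bundle on a Deligne--Mumford stack $X$. Let $\tau\colon G\to\cO_X$ be a homomorphism with degeneracy locus $Z$. To each cycle $\zeta$ supported on $\tau^{-1}(0)\subset G$, Kiem and Li attach a class $0^!_{G,\tau}\zeta\in A_*(Z)$ whose push-forward to $X$ is $0^!_G\zeta$.

For an integral cycle lying over $Z$, this class is the ordinary Gysin image. For any other integral cycle, choose a proper map $\rho\colon\tilde X\to X$ such that $\rho^*\tau$ has invertible image $\cO(-D)$, and such that $\zeta$ is the push-forward of a cycle $\tilde\zeta$ in the bundle $\tilde G=\ker\rho^*\tau$. The class is then $\rho_*(-D\cdot0^!_{\tilde G}\tilde\zeta)$. These operations commute with restriction to open substacks, and $D$ lies over $Z$. So $0^!_{G,\tau}\zeta$ does not change when $X$ is replaced by an open neighborhood of $Z$.

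In this notation, the cycle of Chang--Li--Li is
\[
[\sU^\circ]^\vir_\sigma=0^!_{B|_{\sU^\circ},\,\sigma}\,[\bC|_{\sU^\circ}].
\]
Here it does not matter whether one uses the relative or the absolute obstruction theory of $\sU^\circ$. The base $\Spin$ is smooth, and the absolute cone stack is the quotient of the relative one by its tangent bundle, so both give the same cone in $B$; see also \cite{CJW}.

By Proposition~\ref{prop:red} and Lemma~\ref{lem:surj}, the degeneracy locus of $\sigma^\red$ is contained in $\Spin$, so $\sU^\circ$ is an open neighborhood of it. The cone $\bC\times0$ lies in the kernel of $\sigma^\red$. Starting from \eqref{eq:redclass}, we localize, restrict to $\sU^\circ$ and apply Proposition~\ref{prop:red}(2):
\[
[\sU]^\red
=i_*\,0^!_{B^\red,\,\sigma^\red}[\bC\times0]
=i_*\,0^!_{B|_{\sU^\circ},\,\sigma}[\bC|_{\sU^\circ}]
=i_*[\sU^\circ]^\vir_\sigma .
\]
Theorem~\ref{thm:main} is proved. \qed

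\end{document}
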